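# Asymptotic Normality and Standard Errors for Regularized Estimators of Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regularized estimator that is tuned to have small bias is often not asymptotically linear, and the usual standard errors and resampling methods then fail. We study estimators that admit an expansion of an arbitrary finite order, whose terms may change freely with the sample size. We give necessary and sufficient conditions for asymptotic normality, and we show that one standard error, computed from half samples, is consistent whenever asymptotic normality holds. It requires no knowledge of the order, the influence functions or the rate, and no moments beyond the second. A second construction sets aside an arbitrarily small fraction of the data and covers estimators of infinite order that are jointly normal across subsamples.

## 1 Introduction

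Since Hoeffding (1948), the standard way to find the distribution of a statistic has been to approximate it by a sample average. For averages the theory is complete, even when the summands change with the sample size. Asymptotic normality is equivalent to a law of large numbers for the sum of squares (Raikov's theorem; see Gnedenko and Kolmogorov, 1954), and to consistency of the bootstrap (Giné and Zinn, 1989; Mammen, 1992). A central limit theorem therefore delivers feasible inference with no further assumptions.

Jansson and Pouzo (2017) carry the approximation by averages over to regularized estimators $\psi_k(P_n)$, where $k$ is a tuning parameter and $P_n$ is the empirical distribution. They call the resulting property generalized asymptotic linearity (GAL). They prove it for some sufficiently slowly diverging $k$, and they leave variance estimation and resampling as open directions.

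Slowly diverging tuning parameters, however, typically leave a large bias. When $k$ is large enough to remove it, terms of higher order can be as large as the linear term. This happens with small bandwidths and with many series terms (Cattaneo, Crump and Jansson, 2014a; Cattaneo, Jansson and Newey, 2018), and for the estimators of Robins et al. (2008). The estimator may still be asymptotically normal, but GAL fails, and so can the bootstrap (Cattaneo, Crump and Jansson, 2014b). Corrections have been derived for particular structures, mostly of second order, each under its own conditions (see also Matsushita and Otsu, 2021; Menzel, 2021). This paper shows that the theory for averages has a counterpart at every order.

Our first result, Theorem 3.1, characterizes asymptotic normality. An estimator with an expansion of finite order is asymptotically normal if and only if each term of the expansion is, and if and only if the jackknife variance of the expansion is asymptotically nonrandom. Under uniform integrability, these are also exactly the cases in which the half-sampling distribution is asymptotically nonrandom. Moreover, marginal asymptotic normality is automatically joint, both across estimators and across overlapping subsamples.

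Our second result, Theorem 4.1, turns this into a standard error. One measures how much the estimator differs between two disjoint halves of the data, and subtracts how much it differs between two independently drawn halves. The result is consistent for every asymptotically normal estimator of finite order. Uncorrected half sampling is consistent only when the linear term dominates. Theorem 4.2 goes beyond finite order, and Proposition 4.1 shows that some structure beyond marginal normality is unavoidable.

The closest probabilistic results are the central limit theorems of Hall (1984), de Jong (1990) and Döbler and Peccati (2017). They give sufficient conditions involving fourth moments, and necessity is available for a single degenerate term when fourth powers are uniformly integrable. For Wiener integrals of a given order, the analogue of our jackknife criterion is due to Nualart and Ortiz-Latorre (2008), and the passage from marginal to joint normality is due to Peccati and Tudor (2005). Herry, Malicet and Poly (2024) describe the limits of polynomials in IID variables. Here the kernels and the data distribution are arbitrary, different orders are mixed, and fourth moments need not exist. We are not aware of a necessary and sufficient condition in this generality.

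On the statistical side, unbiased variance estimators for U-statistics based on disjoint subsamples appear in Wang and Lindsay (2014) and in Xu, Zhu and Shao (2024), who prove consistency under conditions on fourth-order covariances. Our first standard error is a median version of that idea. What is new is that normality alone makes it consistent. The delete-$d$ jackknife (Shao and Wu, 1989) requires asymptotic linearity. Subsampling (Politis and Romano, 1994; Bertail, Politis and Romano, 1999) requires the rate to be known or extrapolated from much smaller samples, in which a different term may dominate.

**Notation.** We write $[n]=\{1,\dots,n\}$ and $Z_I=(Z_i)_{i\in I}$. The law of $X$ is $\mathcal L(X)$, weak convergence is denoted by $\Rightarrow$, and $\|\cdot\|_{LB}$ is the bounded Lipschitz distance. A sequence of centered random vectors $X_n$ with bounded variances is *approximately normal* if $\|\mathcal L(X_n)-N(0,\operatorname{Var}X_n)\|_{LB}\to0$. A star marks laws, moments and (lower) medians taken over randomly drawn subsamples, given the data. The upper quartile of $N(0,1)$ is $\zeta$. The index $n$ is often suppressed.

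## 2 Setup

Let $Z_1,Z_2,\dots$ be IID with law $P$ on an arbitrary measurable space, and suppose the first $n$ are observed. The space, the law $P$ and the tuning parameter $k$ may all change with $n$. Our conclusions are therefore uniform over any family of laws and tuning parameters along whose sequences the hypotheses hold.

For $S\subseteq[n]$, let $T(S)$ be the estimator computed from $Z_S$. The leading case is $T(S)=\psi_k(P_S)$, where $P_S$ is the empirical distribution of the subsample and $k$ is held at its full-sample value. We require only that $T(S)$ be a real, measurable, permutation-invariant function of $Z_S$, and that the function be the same for all $S$ of a given size.

### 2.1 Expansions

Given a symmetric kernel $h\in L^2(P^d)$ with mean zero, which may depend on $n$, put

$$U(S)=\binom{|S|}{d}^{-1}\sum_{I\subseteq S,\ |I|=d}h(Z_I),\qquad \sigma_n^2=\operatorname{Var}U([n]).$$

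**Definition 2.1 (Expansion of order $d$: EXP($d$)).** The estimator satisfies EXP($d$), for a fixed integer $d\ge1$, if there are kernels $h$ with $\sigma_n>0$ and constants $\theta_n,\theta_n'$ such that

$$T([n])=\theta_n+U([n])+o_P(\sigma_n),\qquad T([\lfloor n/2\rfloor])=\theta_n'+U([\lfloor n/2\rfloor])+o_P(\sigma_n).$$

For $d=1$ and $\theta_n=\theta_n'=\psi_k(P)$, this is GAL in the full and the half sample. A sum of U-statistics of orders $1,\dots,d$ is a U-statistic of order $d$, so all expansions in finitely many higher-order influence functions are included. The constants $\theta_n$ and $\theta_n'$ may differ, as they do when there is a leave-in bias. The remainders need not have moments.

Hoeffding's decomposition writes the standardized expansion as

$$F=\frac{U([n])}{\sigma_n}=F_{(1)}+\dots+F_{(d)},$$

where $F_{(j)}$ is a completely degenerate U-statistic of order $j$. The terms are uncorrelated, and their variances $s_{n,j}$ sum to one. The linear term dominates, as it does under GAL, when $s_{n,1}\to1$.

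### 2.2 Examples

**Example 2.1 (Integrated square density).** Let $P$ have a fixed bounded density $p$ on $\mathbb R$, and let $\psi(P)=\int p^2$. Let $\kappa$ be a bounded, symmetric, compactly supported kernel with integral one, and put $\kappa_k=k\kappa(k\,\cdot)$. The leave-out estimator

$$T(S)=\binom{|S|}{2}^{-1}\sum_{i<j\text{ in }S}\kappa_k(Z_i-Z_j)$$

satisfies EXP(2) with $\theta_n=\psi_k(P)=E\kappa_k(Z_1-Z_2)$. The quadratic term dominates when $k/n\to\infty$. △

**Example 2.2 (Networks).** Suppose we observe $Y_{ij}=\phi_n(\xi_i,\xi_j,\eta_{ij})$ for all pairs of $n$ nodes. Here $\phi_n$ is symmetric in its first two arguments, and the $\xi_i$ and $\eta_{ij}=\eta_{ji}$ are independent uniform variables. Let $T(S)$ be the average, over $d$-subsets of $S$, of a bounded function of the induced network that is invariant under relabeling. Subgraph frequencies have this form. The links are dependent, but Section 5 shows that our results apply. △

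## 3 Asymptotic Normality for Regularized Estimators

Let

$$v_n=\frac{n-1}{n}\sum_{i=1}^n\big(U([n]\setminus\{i\})-U([n])\big)^2$$

be the jackknife variance of the expansion. Let $S$ and $S'$ be independent, uniformly drawn subsets of $[n]$ of size $\lfloor n/2\rfloor$.

**Theorem 3.1 (Characterization of asymptotic normality).** Suppose EXP($d$) holds for some $d$. Then the following are equivalent.

1. $(T([n])-\theta_n)/\sigma_n\Rightarrow N(0,1)$.
2. Each of $F_{(1)},\dots,F_{(d)}$ is approximately normal.
3. $v_n/Ev_n\to1$ in probability.
4. The sequence $F^2$ is uniformly integrable, and there are nonrandom laws $\nu_n$ with
$$\big\|\mathcal L^*\big((T(S)-T(S'))/\sigma_n\big)-\nu_n\big\|_{LB}=o_P(1).$$

*Proof.* See Appendix A. ∎

Condition 2 says that departures from normality at different orders can never cancel. Condition 3 extends Raikov's theorem. Condition 4 is the counterpart of the theorems of Giné–Zinn and Mammen.

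**Corollary 3.1 (Marginal normality is joint).** Suppose a fixed number of estimators are computed from the same data, and each satisfies EXP($d$) and condition 1. Then the vector of all their terms $F_{(j)}$ is approximately normal.

*Proof.* See Appendix A. ∎

For instance, central limit theorems proved separately for several tuning sequences give a joint one.

**Remark 3.1 (Heuristics of the proof).** The only feature of the normal limit that we use is its tails. Reveal the data in many consecutive blocks. Up to a small error, each block contributes a sum of terms that are IID given the earlier blocks, so the conditional limit law of its contribution is infinitely divisible. Because the order is finite, the contribution inherits Gaussian tails from $F$. An infinitely divisible law with such tails is normal, and its variance is bounded by a constant. This conditional variance is itself a statistic of finite order. A second application of the argument shows that a bounded statistic of finite order is asymptotically constant. The contributions are therefore asymptotically independent and normal. Since Gaussian tails survive linear combinations, joint normality follows. △

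## 4 Data-driven Standard Errors

Draw $S$ and $S'$ as above, and let $S''$ be a uniformly drawn subset of $[n]\setminus S$ of size $\lfloor n/2\rfloor$. Define

$$\hat\gamma_0=\frac{\operatorname{med}^*(T(S)-T(S''))^2}{2\zeta^2},\qquad \hat\gamma_1=\frac{\operatorname{med}^*(T(S)-T(S'))^2}{2\zeta^2},\qquad \hat\sigma_n^2=(\hat\gamma_0-\hat\gamma_1)_+.$$

**Theorem 4.1 (Normality suffices for inference).** Suppose EXP($d$) holds for some $d$ and $(T([n])-\theta_n)/\sigma_n\Rightarrow N(0,1)$. Then

$$\frac{\hat\sigma_n}{\sigma_n}\to1\text{ in probability},\qquad \frac{T([n])-\theta_n}{\hat\sigma_n}\Rightarrow N(0,1).$$

In contrast,

$$\frac{\hat\gamma_1}{\sigma_n^2}=\sum_{j=1}^d(2^j-1)s_{n,j}+o_P(1),\qquad \frac{v_n}{\sigma_n^2}=\sum_{j=1}^d j\,s_{n,j}+o_P(1).$$

Hence the half-sampling estimate $\hat\gamma_1$ and the jackknife estimate $v_n$ are consistent if and only if $s_{n,1}\to1$.

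*Proof.* See Appendix B. ∎

Thus, under EXP($d$), the normal interval based on $\hat\sigma_n$ is valid whenever the infeasible normal approximation based on $\sigma_n$ is, and it has the same asymptotic length. It covers $\psi(P)$ at the nominal level if $\theta_n-\psi(P)=o(\sigma_n)$. The weights $j$ in the jackknife formula are those that Efron and Stein (1981) found for its expectation.

**Remark 4.1.** The medians may be computed from any number of independent draws that diverges with $n$. The procedure uses only evaluations of $T$. △

### 4.1 Beyond Expansions of Finite Order

Definition 2.1 can fail in two ways. The expansion may change between the full and the half sample, for example because the tuning parameter is selected again in each subsample. There may also be no expansion of finite order. To cover both cases, we evaluate the estimator at a single sample size $m$, where $m/n\to\rho\in(0,1)$. The reported estimate is $T([m])$, and $\rho$ may be arbitrarily close to one.

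**Definition 4.1 (Joint normality).** The estimator is *jointly normal*, with center $\theta_n$ and scale $\tau_n>0$, if $X(S)=(T(S)-\theta_n)/\tau_n$ has the following two properties. First, $X([m])\Rightarrow N(0,1)$. Second, for every fixed $r$ and all sequences of $m$-subsets $S_1,\dots,S_r$ of $[n]$, every subsequential limit law of $(X(S_1),\dots,X(S_r))$ is Gaussian, possibly degenerate.

When $\rho>1/2$ there are no disjoint subsamples, so we extrapolate from overlapping ones. For each integer $o$ with $(2m-n)_+\le o<m$, let $\hat\gamma(o)$ be the median of $(T(S)-T(S'))^2/(2\zeta^2)$ over all pairs of $m$-subsets with $|S\cap S'|=o$. For $a\in[0,\infty)^m$, put

$$\gamma_a(t)=\sum_{j=1}^m a_j(1-t^j),\qquad Q(a)=\frac1m\sum_o\ell\big(\hat\gamma(o),\gamma_a(o/m)\big),$$

where $\ell(x,y)=|x-y|/(x+y)$ and $\ell(0,0)=0$. Let $\hat a$ be any measurable choice with $Q(\hat a)\le\inf Q+1/n$, and set

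$$\hat\tau_n^2=\sum_{j=1}^m\hat a_j .$$

**Theorem 4.2.**

1. If the estimator is jointly normal, then $\hat\tau_n/\tau_n\to1$ in probability, and $(T([m])-\theta_n)/\hat\tau_n\Rightarrow N(0,1)$.
2. Joint normality holds if $X([m])\Rightarrow N(0,1)$ and, for a fixed $d$ and real measurable functions $w_{n,I}$,
$$X([m])=\sum_{I\subseteq[m],\ |I|\le d}w_{n,I}(Z_I)+o_P(1).\tag{1}$$

*Proof.* See Appendix B. ∎

No moments are assumed in either part. Condition (1) holds whenever $\psi_k$ has a von Mises expansion of some order with a negligible remainder. Nonnegativity of $a$ is what makes the extrapolation consistent without any further tuning.

Marginal normality alone is not enough, whatever the method.

**Proposition 4.1.** Let $m/n\to\rho\in(0,1)$. There are a permutation-invariant estimator and two sequences of data distributions under which $T([m])$ is exactly $N(0,1)$ and exactly $N(0,4)$, respectively, and yet no function of $Z_1,\dots,Z_n$ estimates its standard deviation consistently under both.

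*Proof.* See Appendix B. ∎

## 5 Examples

**Example 5.1 (Integrated square density, cont.).** Conditions 2 and 3 of Theorem 3.1 reduce the problem to a variance calculation.

**Proposition 5.1.** If $k\to\infty$ and $k=o(n^2)$, then $(T([n])-\psi_k(P))/\hat\sigma_n\Rightarrow N(0,1)$.

*Proof.* See Appendix C. ∎

Suppose $\|p(\cdot+t)-p\|_{L^2}\le C|t|^\varrho$, as in the model of Jansson and Pouzo. Then

$$\psi(P)-\psi_k(P)=\tfrac12\int\kappa(u)\,\|p(\cdot+u/k)-p\|_{L^2}^2\,du=O(k^{-2\varrho}).$$

Since $\sigma_n\ge c\sqrt k/n$, the interval is valid for $\psi(P)$ when $n^{2/(1+4\varrho)}\ll k\ll n^2$. This includes $\varrho<1/4$, where root-$n$ estimation is not possible. Normality in this example is known. The point is that the standard error was not designed for it. △

**Example 5.2 (Networks, cont.).** Here $\hat\sigma_n$ is computed by drawing half of the nodes.

**Proposition 5.2.** In Example 2.2, let $\sigma_n^2=\operatorname{Var}T([n])>0$. If $(T([n])-ET([n]))/\sigma_n\Rightarrow N(0,1)$, then $\hat\sigma_n/\sigma_n\to1$ in probability.

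*Proof.* See Appendix C. ∎

There is no condition on sparsity, on the shape of the subgraph, or on which order dominates the variance. △

**Example 5.3 (Nearest neighbors).** Let $Z=(W,Y)$, where $W$ has a continuous distribution on $[0,1]$, $Y$ is bounded, and $g(w)=E[Y\mid W=w]$ is Lipschitz, with constants that do not depend on $n$. Following Devroye et al. (2018), estimate $Eg(W)^2$ by

$$T(S)=\frac1{|S|}\sum_{i\in S}Y_iY_{N(i,S)},$$

where $N(i,S)$ indexes the nearest neighbor of $W_i$ within $S$. The bootstrap is known to fail for estimators of this kind (Abadie and Imbens, 2008). Appendix C shows that $T$ is jointly normal if $m\operatorname{Var}T([m])$ is bounded away from zero. Theorem 4.2 then applies without any expansion. △

## 6 Conclusion

For estimators with an expansion of finite order, a central limit theorem is all that is needed for feasible inference, as it is for sample averages. Asymptotic linearity matters only for the uncorrected resampling methods. Three limitations remain. The results concern sampling error and do not remove approximation bias. They give no rates, and the extrapolation in Theorem 4.2 should be expected to converge slowly when $\rho$ is near one. Finally, for estimators of infinite order, joint normality has to be verified directly.

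## A Appendix for Section 3

**Notation.** A square-integrable function $F$ of finitely many $Z_i$ has a Hoeffding decomposition $F=\sum_IF_I$. The term $F_I$ depends only on $Z_I$, the terms are orthogonal, and $E[F\mid Z_A]=\sum_{I\subseteq A}F_I$. We say that $F$ has *degree at most $d$* if $F_I=0$ for $|I|>d$.

Let $\|X\|_{sg}=\inf\{c>0:Ee^{X^2/c^2}\le2\}$. A sequence $X_n$ in $L^2$ is *light* if $\|X_n-\tilde X_n\|_2\to0$ for some $\tilde X_n$ with $\sup_n\|\tilde X_n\|_{sg}<\infty$. It is *nearly bounded* if the $\tilde X_n$ can be taken uniformly bounded. A nearly bounded sequence is light, and a light sequence has uniformly integrable squares.

These three properties depend only on the laws of the $X_n$, because $\tilde X_n$ may be replaced by $E[\tilde X_n\mid X_n]$. Each is preserved by conditional expectations and by linear combinations of a fixed number of sequences with bounded coefficients.

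### A.1 Preliminary Lemmas

The interpolation device in part (ii) of the next lemma is standard in the theory of polynomial chaos; see Kwapień (1987).

**Lemma A.1.**

(i) Suppose $X_n\Rightarrow N(0,1)$, or suppose $X_n$ is approximately normal with variance at most one. Then there are $L_n\to\infty$ such that $X_n$ clipped to $[-L_n,L_n]$ has $\|\cdot\|_{sg}\le2$. In the second case $X_n$ is light.

(ii) Let $F$ have degree at most $d$, let $B$ be a set of indices, and let $\phi$ be a fixed function on $\{0,\dots,d\}$. Each of the three properties above passes from $F$ to $\sum_I\phi(|I\cap B|)F_I$. Both $F$ and $B$ may depend on auxiliary variables independent of the data, which are held fixed in the decomposition.

*Proof.* (i) For fixed $L$, $\limsup_n E\exp(\min(X_n^2,L^2)/4)\le\sqrt2$. It suffices to let $L_n$ diverge slowly enough. In the second case, along any subsequence on which the variance converges, the second moment converges to that of the limit law. Hence $X_n^2$ is uniformly integrable, and clipping changes $X_n$ by $o(1)$ in $L^2$.

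(ii) Form $Z^t$ by independently keeping each coordinate in $B$ with probability $t$ and otherwise replacing it by a fresh copy. Then $F(Z^t)$ has the same law as $F$. Its conditional expectation given the data and the auxiliary variables is $\sum_It^{|I\cap B|}F_I$. Fix distinct $t_0,\dots,t_d\in(0,1]$. By the Vandermonde determinant, there are weights with $\sum_lw_lt_l^j=\phi(j)$ for $0\le j\le d$. Take this linear combination of the conditional expectations. ∎

**Lemma A.2.** Suppose $W^2$ is uniformly integrable and $W=\sum_{|I|\le d}w_I(Z_I)+o_P(1)$, where the sum is finite and the $w_I$ are real measurable functions. Then $\sum_{|I|>d}EW_I^2\to0$.

*Proof.* Assign each index independently and uniformly to one of $d+1$ groups. For a set $R$ of groups, form $Z^R$ by replacing the coordinates in those groups by the coordinates of an independent copy $Z'$. Put $\Delta=\sum_R(-1)^{|R|}W(Z^R)$.

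A set $I$ with $|I|\le d$ misses some group, so $w_I$ cancels from the alternating sum. Thus $\Delta=o_P(1)$, and $E\Delta^2\to0$ by uniform integrability. The conditional expectation of $\Delta$, given $Z$ and the groups, is the sum of the $W_I$ over sets $I$ that meet every group. A set with $|I|>d$ does so with probability at least $(d+1)!/(d+1)^{d+1}$. The claim follows from Jensen's inequality and orthogonality. ∎

**Lemma A.3.** Let $A$ and $B$ be disjoint with $|B|\to\infty$. Let $G=\sum_{i\in B}g(Z_A,Z_i)$, where $E[g(Z_A,Z_i)\mid Z_A]=0$, and put $V=E[G^2\mid Z_A]$. If $G$ is light, then $\Pr(V>C)\to0$ for some constant $C$, and for each real $u$,

$$E[e^{\mathrm iuG}\mid Z_A]-e^{-u^2V/2}=o_P(1).$$

If $G$ is nearly bounded, then $EG^2\to0$.

*Proof.* Regard $\mu_n=\mathcal L(G\mid Z_A)$ as a random element of the Polish space of laws with finite second moment, under the quadratic Wasserstein metric. Given $\epsilon>0$, uniform integrability provides $R_j\to\infty$ with $\sup_nE[G^21\{|G|>R_j\}]\le\epsilon4^{-j}$ for $j\ge1$. By Markov's inequality, with probability at least $1-\epsilon$,

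$$\int_{|x|>R_j}x^2\,d\mu_n\le2^{-j}\quad\text{for all }j.$$

The set of such laws is relatively compact, so the sequence $\mu_n$ is tight. Let $\mu$ be a subsequential limit in distribution.

Each $\mu_n$ is a convolution power of order $|B|$. By the portmanteau theorem, $\mu$ lies almost surely, for every $N$, in the closure of the set of convolution powers of order at least $N$. A limit of convolution powers of diverging order is infinitely divisible (Feller, 1971, Section XVII.1). Hence $\mu$ is almost surely infinitely divisible. It also has mean zero.

Let $c>\sup_n\|\tilde G\|_{sg}$, where $\tilde G$ is the approximation in the definition of lightness. Passing to the limit with the test functions $\min(e^{x^2/c^2},L)$ and then letting $L\to\infty$ gives $E\int e^{x^2/c^2}d\mu\le2$. So the integral is almost surely finite.

This forces the Lévy measure of $\mu$ to vanish. Indeed, if it charged $(\delta,\infty)$ for some $\delta>0$, a variable with law $\mu$ would have an independent summand at least $\delta$ times a nondegenerate Poisson variable, and the integral would be infinite. The same holds for $(-\infty,-\delta)$. Thus $\mu$ is almost surely a centered normal law with variance below $c^2/2$.

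The variance and the characteristic function are continuous in the Wasserstein metric, so the first two claims follow with $C=c^2$. If $G$ is nearly bounded, then $\mu$ also has bounded support, so $\mu=\delta_0$. Hence $G=o_P(1)$, and $EG^2\to0$ by uniform integrability. ∎

### A.2 Gaussian Tails Imply Normality

Call a sequence $F$ *block-symmetric* if its indices can be partitioned into a bounded number of blocks, whose smallest size diverges, such that $F$ is invariant under permutations within blocks. For disjoint sets $A,B$ of its indices, define the *linear part*

$$L_{A,B}F=\sum_{I\subseteq A\cup B,\ |I\cap B|=1}F_I=\sum_{i\in B}\big(E[F\mid Z_A,Z_i]-E[F\mid Z_A]\big).$$

If $F$ has degree at most $d$ and is light, or nearly bounded, then so is every sequence of its linear parts. This is Lemma A.1(ii) applied to $E[F\mid Z_{A\cup B}]$.

**Proposition A.1.** Let $F$ be centered, block-symmetric and of degree at most $d$, with bounded variance. Suppose every sequence of its linear parts is light, as is the case when $F$ is light. Then $F$ is approximately normal.

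*Proof.* **Step 1: a decomposition.** Fix $K$. Split each block into $K$ pieces whose sizes differ by at most one, and list all the pieces as $B_1,\dots,B_R$. Put $A_l=B_1\cup\dots\cup B_{l-1}$ and $G_l=L_{A_l,B_l}F$. By symmetry, $G_l$ has the form required in Lemma A.3.

The difference $F-\sum_lG_l$ is the sum of the $F_I$ for which the last piece met by $I$ contains at least two elements of $I$. Under a uniformly random permutation within blocks, two given indices fall in the same piece with probability at most $1/K$. Such permutations leave $EF_I^2$ unchanged. Therefore

$$E\Big(F-\sum_lG_l\Big)^2\le\frac{d^2}{K}\operatorname{Var}F.\tag{2}$$

This step does not use lightness.

**Step 2: bounded statistics are asymptotically constant.** Let $W$ be block-symmetric and uniformly bounded. Suppose it differs by $o_P(1)$ from a sum of functions of at most $D$ coordinates each, where $D$ is fixed. We claim that $\operatorname{Var}W\to0$.

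By Lemma A.2, $W'=\sum_{1\le|I|\le D}W_I$ differs from $W-EW$ by $o(1)$ in $L^2$. So $W'$ and its linear parts are nearly bounded. Apply (2) to $W'$, with $K'$ pieces per block. By Lemma A.3, each linear part in that decomposition tends to zero in $L^2$. Hence

$$\limsup\operatorname{Var}W'\le\frac{D^2}{K'}\limsup\operatorname{Var}W'.$$

Taking $K'>D^2$ proves the claim.

**Step 3: the conditional variances are asymptotically constant.** Let $V_l=E[G_l^2\mid Z_{A_l}]$. It is constant for $l=1$. For $l>1$ and any $i\in B_l$,

$$V_l=|B_l|\sum_{I,I'\subseteq A_l}E\big[F_{I\cup\{i\}}F_{I'\cup\{i\}}\mid Z_{I\cup I'}\big].$$

This is a sum of functions of at most $2d$ coordinates each. It is block-symmetric, with blocks $B_1,\dots,B_{l-1}$. By Lemma A.3, there is a constant $C$ such that $V_l=\min(V_l,C)$ with probability tending to one. Step 2, applied to $\min(V_l,C)$, shows that $V_l$ differs from a bounded nonrandom sequence by $o_P(1)$. Since $G_l^2$, and hence $V_l$, is uniformly integrable, $V_l-EG_l^2=o_P(1)$.

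**Step 4: conclusion.** By Lemma A.3 and Step 3,

$$E[e^{\mathrm iuG_l}\mid Z_{A_l}]-\exp(-u^2EG_l^2/2)\to0\quad\text{in }L^1.$$

The variables $G_1,\dots,G_{l-1}$ are functions of $Z_{A_l}$. Successive conditioning therefore gives

$$E\exp\Big(\mathrm iu\sum_lG_l\Big)-\exp\Big(-\frac{u^2}2\sum_lEG_l^2\Big)\to0.$$

Put $\delta=d^2K^{-1}\sup_n\operatorname{Var}F$. By (2) and orthogonality,

$$\limsup\big|Ee^{\mathrm iuF}-e^{-u^2\operatorname{Var}F/2}\big|\le|u|\sqrt\delta+u^2\delta/2.$$

Let $K\to\infty$. ∎

**Lemma A.4.** Fix $r$. For $l\le r$, let $F^l$ be a centered, light, symmetric function of $Z_{S_l}$ of degree at most $d$, where $|S_l|\to\infty$. Then $(F^1,\dots,F^r)$ is approximately normal.

*Proof.* It suffices to treat a fixed linear combination $H=\sum_lc_lF^l$. We may pass to a subsequence along which each cell of the Venn diagram of $S_1,\dots,S_r$ has either bounded or diverging size. By symmetry, for every index $i$,

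$$\sum_{I\ni i}E(F^l_I)^2\le d\operatorname{Var}F^l/|S_l|\to0.$$

So integrating out the coordinates in the bounded cells changes $H$ by $o(1)$ in $L^2$. What remains is centered, light, block-symmetric and of degree at most $d$. Apply Proposition A.1. ∎

**Lemma A.5.** Let $F$ be a centered symmetric function of $Z_1,\dots,Z_n$, with variance one and degree at most $d$. Put $D_i=\sum_{I\ni i}F_I$ and $J=\sum_{i=1}^nD_i^2$.

(i) If $E(J-C)_+\to0$ for some constant $C>0$, then $F\Rightarrow N(0,1)$.

(ii) If $F\Rightarrow N(0,1)$, then $E|J-EJ|\to0$.

*Proof.* Note that $EJ=\sum_I|I|\,EF_I^2\in[1,d]$. Let $\epsilon_i,\epsilon_i'$ be independent random signs, independent of the data.

(i) Take disjoint $A,B\subseteq[n]$ and put $H=\sum_{i\in B}\epsilon_iD_i$. By Hoeffding's inequality given the data, $H1\{J\le2C\}$ has bounded $\|\cdot\|_{sg}$. Also

$$E[H^21\{J>2C\}]\le E[J1\{J>2C\}]\le2E(J-C)_+\to0.$$

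So $H$ is light.

Write $L_{A,B}F=\sum_{i\in B}g(Z_A,Z_i)$. Applying $L_{A,B}$ to $H$ with the signs held fixed gives $\sum_{i\in B}\epsilon_ig(Z_A,Z_i)$, which is light by Lemma A.1(ii). With an independent copy $Z'$, the sum

$$\sum_{i\in B}\epsilon_i\{g(Z_A,Z_i)-g(Z_A,Z_i')\}$$

is then light as well. Given $Z_A$, the differences are independent and symmetric, so removing the signs does not change the law. Remove them and condition on $Z$. This shows that $L_{A,B}F$ is light, and Proposition A.1 applies.

(ii) By Lemma A.1(i), $F$ is light. Put $B_\pm=\{i:\epsilon_i=\pm1\}$ and

$$H=\sum_{i=1}^n\epsilon_iD_i=\sum_I\big(|I\cap B_+|-|I\cap B_-|\big)F_I.$$

Define $H'$ in the same way from the $\epsilon_i'$. Both are light by Lemma A.1(ii). They are centered symmetric functions of the IID triples $(Z_i,\epsilon_i,\epsilon_i')$, of degree at most $d$, and they are uncorrelated. By Lemma A.4, every subsequential limit of $(H,H')$ has independent coordinates.

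Given $Z$, the variables $H$ and $H'$ are IID. Hence, for bounded continuous $\phi$,

$$\operatorname{Var}E[\phi(H)\mid Z]=\operatorname{Cov}(\phi(H),\phi(H'))\to0.$$

Take $\phi(x)=\min(x^2,L)$. Since $H^2$ is uniformly integrable and $J=E[H^2\mid Z]$, letting $L\to\infty$ proves the claim. ∎

### A.3 Proofs of Theorem 3.1 and Corollary 3.1

*Proof of Theorem 3.1.* Condition 1 is equivalent to $F\Rightarrow N(0,1)$.

**Conditions 1 and 2 are equivalent.** Under condition 1, $F$ is light by Lemma A.1(i). Each $F_{(j)}$ is then light by Lemma A.1(ii), and approximately normal by Proposition A.1. Under condition 2, each $F_{(j)}$ is light. So is their sum, and Proposition A.1 gives condition 1.

**Conditions 1 and 3 are equivalent.** For $|S|\ge d$, Hoeffding's decomposition gives

$$\frac{U(S)}{\sigma_n}=\sum_{j=1}^d\frac{\binom nj}{\binom{|S|}j}\,E[F_{(j)}\mid Z_S].\tag{3}$$

Put $\delta_i=U([n]\setminus\{i\})-U([n])$. By (3),

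$$\frac{\delta_i}{\sigma_n}=-D_i+\sum_{j=1}^d\frac j{n-j}\,E[F_{(j)}\mid Z_{[n]\setminus\{i\}}].$$

The last sum has second moment at most $d^2/(n-d)^2$. Summing over $i$ and using the Cauchy–Schwarz inequality,

$$E\,|v_n/\sigma_n^2-J|\to0.\tag{4}$$

Nonnegative variables with mean one that converge to one in probability also converge in $L^1$. So condition 3 is equivalent to $E|J-EJ|\to0$. By Lemma A.5, this is equivalent to condition 1.

**Condition 1 implies condition 4.** The square $F^2$ is uniformly integrable because $F$ is light. The statement about $\mathcal L^*$ is established in the proof of Theorem 4.1, which does not use this implication.

**Condition 4 implies condition 1.** Put $\Delta=(U(S)-U(S'))/\sigma_n$. By (3) and Lemma A.1(ii), $\Delta^2$ is uniformly integrable. By EXP($d$) and condition 4, $\|\mathcal L^*(\Delta)-\nu_n\|_{LB}=o_P(1)$. Testing with $\min(x^2,L)$ and letting $L\to\infty$ gives $E|E^*\Delta^2-E\Delta^2|\to0$. Thus $\operatorname{Var}^*U(S)/\sigma_n^2=E^*\Delta^2/2$ differs from a bounded nonrandom sequence by $o(1)$ in $L^1$.

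Let $q=\Pr(i\notin S)\ge1/2$ and $M=\sum_i\delta_i1\{i\notin S\}$. We have $\sum_i\delta_i=0$, $E^*U(S)=U([n])$, and $E^*[U(S)\mid i\notin S]=U([n])+\delta_i$. Hence

$$\operatorname{Cov}^*(U(S),M)=q\sum_i\delta_i^2,\qquad\operatorname{Var}^*M=q(1-q)\frac n{n-1}\sum_i\delta_i^2.$$

The Cauchy–Schwarz inequality gives $\operatorname{Var}^*U(S)\ge\frac q{1-q}v_n\ge v_n$. Together with (4), this yields $E(J-C)_+\to0$ for some $C$. Lemma A.5(i) completes the proof. ∎

*Proof of Corollary 3.1.* All the terms are light by Lemma A.1. Apply Lemma A.4. ∎

## B Appendix for Section 4

The next lemma uses the two-copy argument of Hoeffding (1952).

**Lemma B.1.** Let $m/n\to\rho\in(0,1)$, and let $X(S)$ be statistics indexed by the $m$-subsets of $[n]$. Suppose there are a number $w$ and a function $c$ on $[0,1)$ with the following property. Whenever nonrandom sets $S_1,\dots,S_4$ satisfy $|S_a\cap S_b|/m\to t_{ab}<1$ for $a\ne b$, the vector $(X(S_a))_{a\le4}$ converges to a centered normal law with variances $w$ and covariances $c(t_{ab})$.

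Let $(S,S')$ be a random pair of $m$-subsets, independent of the data, with uniform marginals. Suppose $|S\cap S'|/m\to t<1$ in probability and $c(t)<w$. Then, in probability,

$$\mathcal L^*(X(S)-X(S'))\Rightarrow N\big(0,2(w-c(t))\big),\qquad\frac{\operatorname{med}^*(X(S)-X(S'))^2}{2\zeta^2}\to w-c(t).$$

*Proof.* Take two independent copies of the pair, and let $\Delta$ and $\Delta'$ be the two differences. The overlap between a set from the first copy and a set from the second is hypergeometric. Divided by $m$, it tends to $\rho$ in probability.

Choose $\delta_n\to0$ such that all six overlap fractions are within $\delta_n$ of their limits with probability tending to one. The assumed convergence is uniform over such quadruples, since otherwise some sequence of them would violate it. Hence $(\Delta,\Delta')$ converges to a centered normal law with variances $2(w-c(t))$ and covariance $c(\rho)-c(\rho)-c(\rho)+c(\rho)=0$.

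Let $\Psi$ be the distribution function of $N(0,2(w-c(t)))$. The first two moments of $\Pr^*(\Delta\le x)$ are $\Pr(\Delta\le x)$ and $\Pr(\Delta\le x,\Delta'\le x)$. They converge to $\Psi(x)$ and $\Psi(x)^2$. So $\Pr^*(\Delta\le x)\to\Psi(x)$ in probability for every $x$. Both claims follow, because $\Psi$ is continuous and strictly increasing. ∎

*Proof of Theorem 4.1.* It suffices to argue along subsequences on which $s_{n,j}\to s_j$ for all $j\le d$. Let $m=\lfloor n/2\rfloor$ and $X(S)=(T(S)-\theta_n')/\sigma_n$.

For any sequence of $m$-subsets, $X(S)=U(S)/\sigma_n+o_P(1)$. The variable $U(S)/\sigma_n$ is light by (3) and Lemma A.1. By Lemma A.4, any fixed number of such variables form an approximately normal vector. If $o=|S_1\cap S_2|$ and $o/m\to t\in[0,1]$, then (3) gives

$$\frac{\operatorname{Cov}(U(S_1),U(S_2))}{\sigma_n^2}=\sum_{j=1}^ds_{n,j}\frac{\binom nj\binom oj}{\binom mj^2}\to c(t)=\sum_{j=1}^ds_j(2t)^j.$$

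So Lemma B.1 applies with $w=\sum_j2^js_j\ge2$.

The pair $(S,S'')$ has $t=0$, and the pair $(S,S')$ has $t=1/2$. Since $c(0)=0$ and $c(1/2)=1$, we obtain

$$\hat\gamma_0/\sigma_n^2\to w,\qquad\hat\gamma_1/\sigma_n^2\to w-1$$

in probability. This proves the claims about $\hat\sigma_n$ and $\hat\gamma_1$. Lemma B.1 also gives condition 4 of Theorem 3.1, with $\nu_n=N\big(0,2\sum_j(2^j-1)s_{n,j}\big)$. The formula for $v_n$ follows from (4), Lemma A.5(ii) and $EJ=\sum_jjs_{n,j}$. ∎

*Proof of Theorem 4.2.* Let $\tilde X$ be the clipped version of $X$ given by Lemma A.1(i). It is symmetric, has bounded $\|\cdot\|_{sg}$, and equals $X$ with probability tending to one. Its mean tends to zero and its variance tends to one.

**Part 2.** Let $F$ be the sum of the Hoeffding terms of $\tilde X([m])$ of orders $1,\dots,d$. By (1) and Lemma A.2, $\|F-\tilde X([m])\|_2\to0$. So $F$ is centered, symmetric and light, and $X(S)=F(Z_S)+o_P(1)$ for every sequence of $m$-subsets. Lemma A.4 gives joint normality.

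**Part 1.** Let $s_{n,j}$, $1\le j\le m$, now denote the variance of the order-$j$ part of $\tilde X([m])$. Then $\sum_js_{n,j}\to1$. Pass to a subsequence on which $s_{n,j}\to s_j$ for every $j$. The limits may sum to less than one. If $o=|S_1\cap S_2|$ and $o/m\to t<1$, then

$$\operatorname{Cov}(\tilde X(S_1),\tilde X(S_2))=\sum_{j=1}^ms_{n,j}\frac{\binom oj}{\binom mj}\to c(t)=\sum_{j\ge1}s_jt^j,$$

because $\binom oj/\binom mj\le(o/m)^j$. Note that $c(t)\le t<1$.

By joint normality and uniform integrability of $\tilde X^2$, Lemma B.1 applies with $w=1$. Put $\gamma=1-c$ and $t_0=(2-1/\rho)_+<1$. Whenever $o/m\to t\in(t_0,1)$, we have

$$\hat\gamma(o)/\tau_n^2\to\gamma(t)\text{ in probability},\qquad\gamma_{s_n}(o/m)\to\gamma(t),$$

where $s_n=(s_{n,j})_j$.

The function $\ell$ is a bounded, scale-invariant metric on $[0,\infty)$; for positive arguments it equals $\tanh(|\log(x/y)|/2)$. By dominated convergence, $Q(\tau_n^2s_n)=o_P(1)$, and therefore $Q(\hat a)=o_P(1)$. By the triangle inequality and dominated convergence again, $a=\hat a/\tau_n^2$ satisfies

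$$\frac1m\sum_o\ell\big(\gamma_a(o/m),\gamma(o/m)\big)\to0\tag{5}$$

in probability. By passing to almost surely convergent subsequences, it remains to show that $|a|=\sum_ja_j\to1$ for every nonrandom sequence of nonnegative vectors satisfying (5).

We have $\gamma_a(t)\ge(1-t)|a|$. If $|a|\to\infty$ along a subsequence, the left side of (5) would tend to $1-t_0>0$. So $|a|$ is bounded. Take any subsequence on which $|a|\to\alpha$ and $a_j\to\alpha_j$ for all $j$. Then $\gamma_a(t)\to\alpha-\sum_j\alpha_jt^j$ locally uniformly on $[0,1)$. By (5) and continuity,

$$\alpha-\sum_{j\ge1}\alpha_jt^j=1-\sum_{j\ge1}s_jt^j\qquad\text{for }t_0<t<1.$$

Both sides are power series that converge on $(-1,1)$. They agree on an interval, so their constant terms agree. Hence $\alpha=1$. ∎

*Proof of Proposition 4.1.* Let $Z=(W,Y)$ with $W$ uniform on $[0,1]$. Let $T(S)$ be the response of the observation in $S$ with the smallest $W$. This is the nearest-neighbor regression estimator at zero. Under the first distribution, $Y$ is $N(0,1)$ and independent of $W$, so $T([m])\sim N(0,1)$.

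Choose $b$ with $(1-b)^m=1/2$. The signed mixture $\nu=2N(0,4)-N(0,1)$ is a probability law, because $e^{-y^2/8}\ge e^{-y^2/2}$. Under the second distribution, $Y$ has conditional law $\nu$ if $W\le b$ and $N(0,1)$ otherwise. Then $T([m])$ has law $\frac12\nu+\frac12N(0,1)=N(0,4)$.

The two laws of the sample coincide on the event that every $W_i$ exceeds $b$. This event has probability $2^{-n/m}\to2^{-1/\rho}>0$. So no statistic can converge in probability to $1$ under the first sequence and to $2$ under the second. ∎

## C Appendix for Section 5

*Proof of Proposition 5.1.* The degenerate kernel is

$$f(x,y)=\kappa_k(x-y)-(\kappa_k\star p)(x)-(\kappa_k\star p)(y)+\psi_k(P).$$

Write $f_{ij}=f(Z_i,Z_j)$. Since $p$ is bounded, $|f(x,y)|\le C(1+k1\{|x-y|\le C/k\})$. Also $Ef_{12}^2/k\to\int\kappa^2\int p^2>0$, so $\sigma_n^2\ge ck/n^2$. The summands of $F_{(1)}$ are therefore bounded by $C/(n\sigma_n)\to0$, and $F_{(1)}$ is approximately normal by Lindeberg's theorem.

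For the standardized quadratic term, the variable $J$ of Lemma A.5 is proportional to

$$\sum_{i\ne j}f_{ij}^2+\sum_{i,j,l\text{ distinct}}f_{ij}f_{il},$$

whose mean is of order $n^2k$. The bound on $f$ gives

$$Ef_{12}^4\le Ck^3,\qquad E[f_{12}^2\mid Z_1]\le Ck,\qquad E\big(E[f_{12}f_{13}\mid Z_2,Z_3]\big)^2\le Ck.$$

By Hoeffding's decomposition, the first sum has variance at most $C(n^2k^3+n^3k^2)$. The product $f_{ij}f_{il}$ has Hoeffding terms only on $\{j,l\}$ and $\{i,j,l\}$, so the second sum has variance at most $C(n^4k+n^3k^2)$. Hence

$$\frac{\operatorname{Var}J}{(EJ)^2}\le C\Big(\frac k{n^2}+\frac1n+\frac1k\Big)\to0.$$

By Lemma A.5(i), $F_{(2)}$ is approximately normal. Theorems 3.1 and 4.1 complete the proof. ∎

*Proof of Proposition 5.2.* We represent the network by IID variables. Let $Z_i=(\xi_i,\lambda_i,W_{i,1},\dots,W_{i,L})$, where $\lambda_i$ is uniform on $[L]$, the $W_{i,l}$ are uniform on $[0,1]$, and all entries are independent. Put

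$$\eta_{ij}=W_{i,\lambda_j}+W_{j,\lambda_i}\pmod 1.$$

The labels $\lambda_1,\dots,\lambda_n$ are distinct with probability at least $1-n^2/L$. Given that event, the $\eta_{ij}$ are independent uniform variables, independent of the $\xi_i$.

For fixed $n$, as $L\to\infty$, the law of the resulting network converges in total variation to that of the original one. The mean and variance of the bounded statistic $T([n])$ converge as well. Choose $L=L_n$ so large that the total variation error is $o(1)$, the error in the mean is $o(\sigma_n)$, and the error in the variance is $o(\sigma_n^2)$. In this representation $T$ is a U-statistic of order $d$ in the $Z_i$, and it is asymptotically normal. Theorem 4.1 applies, and its conclusion transfers to the original network. ∎

*Verification of Example 5.3.* Take $\theta_n=ET([m])$ and $\tau_n^2=\operatorname{Var}T([m])$. Fix a linear combination $H=\sqrt m\sum_{l\le r}c_lT(S_l)$, and let $\mathbf W$ denote all the covariates.

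Within a subsample, each point is the nearest neighbor of at most two others. So, given $\mathbf W$, the variable $\sqrt mH$ is a sum of $O(m)$ bounded terms with a dependency graph of bounded degree. The cumulants of each fixed order of such a sum are $O(m)$ (Janson, 1988). Hence the conditional cumulants of $H$ of order three and higher tend to zero, uniformly in $\mathbf W$.

Changing one covariate alters a bounded number of terms, and so changes $\operatorname{Var}(H\mid\mathbf W)$ by $O(1/m)$. By the Efron–Stein inequality, this conditional variance is asymptotically nonrandom. Thus $H-E[H\mid\mathbf W]$ is approximately normal and asymptotically independent of $\mathbf W$.

Finally, the nearest-neighbor distances within a subsample sum to at most two, so

$$E[T(S)\mid\mathbf W]=\frac1m\sum_{i\in S}g(W_i)^2+O(1/m).$$

By Lindeberg's theorem, $E[H\mid\mathbf W]-EH$ is approximately normal. Therefore $H-EH$ is approximately normal. Since $m\tau_n^2$ is bounded away from zero, joint normality follows. ∎
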